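# Convergent lower bounds of concurrence, and their errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lower bounds of the concurrence of bi- and multipartite mixed states which converge to the exact value, with an error known in advance. The bound built on $k$ copies is a single semidefinite program. For every state of rank $r$ its error is at most $2\sqrt{r-1}/(k-1)$, which is sharp up to a constant. For bipartite states the error is also $O((d/k^2)^{1/3})$, with $d$ the smaller local dimension. Of the order of $\sqrt d$ copies thus suffice for any fixed accuracy, and this scaling is optimal for our bound. A refinement dominates the optimised bound of Mintert, Kuś and Buchleitner at every level and, by a recent de Finetti theorem, converges as $1/k^2$. We also prove that their optimised bound misses entangled states in every dimension $d\ge3$.

## 1 Introduction

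Entangled states prepared in the laboratory are mixed, and the amount of entanglement they carry is hard to determine. Concurrence, one of its most widely used measures, is known in closed form for two qubits [1]. For larger systems [2] it is a minimum over all decompositions into pure states. Any trial decomposition bounds this minimum from above, so the difficulty lies in bounding it from below.

Mintert, Carvalho, Kuś and Buchleitner [3,4] derived algebraic lower bounds for arbitrary dimensions and particle numbers, and tested them numerically. They asked whether there are entangled states which these bounds cannot detect, and whether analytical error bounds exist [4]. Many further estimates have followed, based on partial transposition and realignment [5], on purities [6], and on symmetric measurements [7,8]. These are simple to evaluate, but cannot be tightened to a prescribed accuracy.

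Convergent schemes rely on symmetric extensions [9]. Tóth, Moroder and Gühne [10] treated convex roofs of polynomials, such as the *square* of concurrence. The work closest to ours is that of van Cleemput, Gühne and Rico [11]. They reach all continuous bipartite measures through polynomial minorants, and establish asymptotic convergence. A rate for schemes of this kind can be sought in the optimal de Finetti theorem of Jeronimo, Wu and Xu [12], whose error is of order $\sqrt r/k$. However, concurrence is a square root, and the de Finetti approximation changes the state. The usual continuity argument then gives only $(\sqrt r/k)^{1/2}$, which requires $d/\varepsilon^2$ copies for accuracy $\varepsilon$ on a generic $d\times d$ state.

In the present paper we keep the square root exactly. Specifically, we will

- define lower bounds $b_k\le b_k^+\le c$, of which $b_k^+$ is never weaker than the optimised bound of [3,4] (Section 2);
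- show that $b_k$ reaches accuracy $\varepsilon$ with $O(\sqrt r/\varepsilon)$ copies, for all multipartite concurrences of [4] (Section 3.1);
- show that $O(\min\{d/\varepsilon,\sqrt d/\varepsilon^{3/2}\})$ copies suffice for bipartite states (Section 3.2);
- obtain the rate $1/k^2$ for $b_k^+$ (Section 3.3);
- exhibit states on which earlier bounds fail, and states which show our estimates to be sharp (Section 4).

The idea of evaluating an eigenvalue equation at the product vector of largest overlap is the "argmax rounding" of [12]. We combine it with a linearisation of the square root, and extend it to highest weight vectors of truncated Young diagrams. We first recall the necessary notions.

### 1.1 Concurrence

The concurrence of a possibly subnormalised pure state, and that of a mixed state, are [4]

$$
c(\psi)=\sqrt{\langle\psi\psi|A|\psi\psi\rangle},\qquad
c(\varrho)=\min\Big\{\sum_i c(\phi_i):\ \sum_i|\phi_i\rangle\langle\phi_i|=\varrho\Big\}.
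\tag{1}
$$

Here $|\psi\psi\rangle=|\psi\rangle\otimes|\psi\rangle$. The operator $A$ is a positive combination of products of the projectors $P_\pm^{(i)}$ onto the symmetric and antisymmetric subspaces of two copies of each subsystem. We only use the normalisation $0\le A\le4$, which holds in particular for the $N$-partite concurrence $c_N$ of [4].

For bipartite systems we set $d=\dim\mathcal H_1\le\dim\mathcal H_2$ and $A=4P_-^{(1)}\otimes P_-^{(2)}$. On vectors symmetric under exchange of the copies, $A=2(1-F)$, where $F$ swaps the two factors $\mathcal H_1$. Hence $c\le\sqrt2$.

The bound of [3,4] is obtained from a vector $\chi=\sqrt A\,z$ with $\|z\|=1$. In terms of the decreasingly ordered singular values $\mathcal S_i$ of the symmetric matrix $\mathcal T_{ij}=\langle\chi|\phi_i\phi_j\rangle$, it reads

$$
c(\varrho)\ge c_{\rm MKB}(\varrho)=\max_\chi\,\max\Big\{\mathcal S_1-\sum_{i>1}\mathcal S_i,\ 0\Big\}.
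\tag{2}
$$

The purely algebraic bounds and the quasi-pure approximation of [4] are particular choices of $\chi$. We will repeatedly use Takagi's factorisation [13]: every symmetric two-copy vector has the form $\sum_i z_i|v_iv_i\rangle$, with $z_i\ge0$ and orthonormal $v_i$.

### 1.2 Quantitative witnesses

Let $\mathcal R$ be the range of $\varrho$, and $r$ its dimension. We call a hermitian operator $W$ on $\mathcal R$ a *witness* if $\langle u|W|u\rangle\le c(u)$ for all unit vectors $u\in\mathcal R$. The convex roof is convex and lower semicontinuous, so it is the supremum of its affine minorants [14]. For every state $\varrho'$ supported on $\mathcal R$, therefore,

$$
c(\varrho')=\sup_W{\rm Tr}\,W\varrho' .
\tag{3}
$$

None of the estimates below will depend on the norm of $W$.

## 2 Lower bounds

### 2.1 Representation in symmetric spaces

Let $k\ge2$. For a unit vector $\Psi$ in the symmetric subspace ${\rm Sym}^k\mathcal R$, let $\varrho_\Psi$ be the reduced state of one copy, and put $a(\Psi)=\langle\Psi|A_{12}|\Psi\rangle^{1/2}$, with $A$ acting on the first two copies. We define

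$$
b_k(\varrho)=\inf\Big\{\sum_j p_j\,a(\Psi_j):\ p_j\ge0,\ \sum_jp_j\varrho_{\Psi_j}=\varrho\Big\}.
\tag{4}
$$

The choice $\Psi_j=\psi_j^{\otimes k}$ shows that $b_k\le c$, and equality holds for pure states.

This is again a convex roof, but it can be evaluated. With $\omega=\sum_jp_j|\Psi_j\rangle\langle\Psi_j|$, the triangle inequality for the trace norm gives $\|\sqrt{A_{12}}\,\omega\|_1\le\sum_jp_ja(\Psi_j)$.

Conversely, fix $\omega$ and work on its support. Let $A'$ be the compression of $A_{12}+t$ to this support, with $t>0$, and put $Y=(\omega A'\omega)^{1/2}$. Let $s_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of $\omega^{-1/2}Y\omega^{-1/2}$. The vectors $\xi_j=\omega^{1/2}e_j$ satisfy

$$
\omega=\sum_j|\xi_j\rangle\langle\xi_j|,\qquad
Y=\sum_js_j|\xi_j\rangle\langle\xi_j|,\qquad
\omega Y^{-1}\omega=\sum_js_j^{-1}|\xi_j\rangle\langle\xi_j| .
$$

Since ${\rm Tr}\,A'\omega Y^{-1}\omega={\rm Tr}\,Y$, we find

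$$
{\rm Tr}\,Y=\frac12\sum_j\Big(s_j\|\xi_j\|^2+\frac{\langle\xi_j|A'|\xi_j\rangle}{s_j}\Big)
\ge\sum_j\|\xi_j\|^2\,a\big(\xi_j/\|\xi_j\|\big).
$$

For $t\to0$ the left hand side tends to $\|\sqrt{A_{12}}\,\omega\|_1$. Thus

$$
b_k(\varrho)=\min\Big\{\big\|\sqrt{A_{12}}\,\omega\big\|_1:\ \omega\ge0\ \text{on}\ {\rm Sym}^k\mathcal R,\quad {\rm Tr}_{2\ldots k}\,\omega=\varrho\Big\}.
\tag{5}
$$

Partial traces do not increase the trace norm, so $b_k\le b_{k+1}$. In Eq. (5), $A_{12}$ may be replaced by its compression to ${\rm Sym}^k\mathcal R$. Moreover, $\|X\|_1$ is the minimum of ${\rm Tr}(Z+Z')/2$ subject to $\left(\begin{smallmatrix}Z&X\\X^\dagger&Z'\end{smallmatrix}\right)\ge0$. Hence Eq. (5) is a semidefinite program, with matrices of dimension at most $2\binom{r+k-1}{k}\le2r^k$.

### 2.2 Filters and partial transposes

Two further freedoms allow us to incorporate Eq. (2). Tensor powers have positive partial transposes, and the additional copies can be normalised with any non-zero *filter* $\Gamma\ge0$ on $\mathcal R$. We set

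$$
b_k^+(\varrho;\Gamma)=\inf\sum_j\sqrt{{\rm Tr}\big[(A\otimes\Gamma^{\otimes(k-2)})\,\omega_j\big]\ {\rm Tr}\big[\Gamma^{\otimes k}\omega_j\big]},
\qquad b_k^+(\varrho)=\sup_\Gamma b_k^+(\varrho;\Gamma).
\tag{6}
$$

The infimum runs over finite families of positive operators $\omega_j$ on ${\rm Sym}^k\mathcal R$ which remain positive under transposition of any set of copies, and whose sum $\omega$ satisfies

$$
{\rm Tr}_{2\ldots k}\big[(1\otimes\Gamma^{\otimes(k-1)})\,\omega\big]=\varrho .
$$

A decomposition $\{\phi_j\}$ of $\varrho$ provides the family $\omega_j=|\phi_j\rangle\langle\phi_j|^{\otimes k}/\langle\phi_j|\Gamma|\phi_j\rangle^{k-1}$, with value $\sum_jc(\phi_j)$. Vanishing denominators are avoided by mixing the $\phi_j$ with a generic unitary close to the identity. Hence $b_k^+\le c$. Contracting the last copy with $\Gamma$ shows that $b_k^+$ does not decrease with $k$. Expanding the $\omega_j$ in eigenvectors, and using concavity of the square root, gives $b_k^+(\varrho;1)\ge b_k(\varrho)$.

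Now take any $\chi$ in Eq. (2). By Takagi's factorisation there is a decomposition $\phi_1,\ldots,\phi_r$ of $\varrho$ with $\langle\chi|\phi_i\phi_j\rangle=\mathcal S_i\delta_{ij}$. Let $y_i\in\mathcal R$ be the dual basis, $\langle y_i|\phi_j\rangle=\delta_{ij}$. Then $\langle\chi|=\sum_i\mathcal S_i\langle y_iy_i|$ on $\mathcal R\otimes\mathcal R$.

Choose $k=2$ and $\Gamma=|y_1\rangle\langle y_1|$. The constraint implies $\langle y_iy_1|\omega|y_iy_1\rangle=\langle y_i|\varrho|y_i\rangle=1$. The Cauchy–Schwarz inequality for the partial transpose of $\omega$ then gives $|\langle y_iy_i|\omega|y_1y_1\rangle|\le1$. Since $A\ge|\chi\rangle\langle\chi|$, the sum in Eq. (6) is at least

$$
\sum_j|\langle\chi|\omega_j|y_1y_1\rangle|\ \ge\ |\langle\chi|\omega|y_1y_1\rangle|\ \ge\ \mathcal S_1-\sum_{i>1}\mathcal S_i .
$$

Altogether, for every state and every $k\ge2$,

$$
\max\{b_k(\varrho),\,c_{\rm MKB}(\varrho)\}\le b_k^+(\varrho)\le c(\varrho).
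\tag{7}
$$

The optimisation over $\Gamma$, like that over $\chi$, is not convex. However, every filter yields a valid bound, and all our error estimates hold for $\Gamma=1$.

That case reduces to semidefinite programming. For $a\in[0,2]$ and $s_l=2l/L$, the smallest of the $L$ expressions

$$
\frac{a^2+s_{l-1}s_l}{s_{l-1}+s_l}=a+\frac{(a-s_{l-1})(a-s_l)}{s_{l-1}+s_l},\qquad l=1,\ldots,L,
$$

lies in $[a-1/(2L),\,a]$. These expressions are affine in $a^2={\rm Tr}\,A_{12}\omega_j/{\rm Tr}\,\omega_j$. Grouping the $\omega_j$ according to $l$ therefore gives a semidefinite program with $L$ matrix variables, which approximates $b_k^+(\varrho;1)$ from below within $1/(2L)$.

## 3 Error bounds

By Eq. (4) and the convexity of $c$, the estimate $c-b_k\le\varepsilon$ follows once $c(\varrho_\Psi)\le a(\Psi)+\varepsilon$ is known for all $\Psi$. By Eq. (3), it suffices to bound the expectation value of $\hat W$, the average of a witness over the copies.

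We will use the following step twice. Let $G$ be hermitian and $\delta>0$. Suppose that, for every $s>0$, the lowest eigenvalue $E$ of

$$
H_s=s^2-2s\hat W+G
$$

obeys

$$
E\ge(s-\gamma)^2-\delta\gamma
\tag{8}
$$

for some real $\gamma$, which may depend on $s$. The right hand side is at least $-s\delta-\delta^2/4$, so $2s\hat W\le G+(s+\delta/2)^2$. For $\bar a\ge0$, the choice $s=\bar a+\delta/2$ then shows that, in any state,

$$
\langle G\rangle\le\bar a^2\quad\Longrightarrow\quad
\langle\hat W\rangle\le\frac{\bar a^2+(\bar a+\delta)^2}{2\bar a+\delta}\le\bar a+\delta .
\tag{9}
$$

### 3.1 Multipartite systems

Assume $r\ge2$. Let $G$ be the compression of $A_{12}$ to ${\rm Sym}^k\mathcal R$, and let $\Phi$ be a ground state of $H_s$. Following [12], we choose a unit vector $u\in\mathcal R$ which maximises $|\langle\Phi|u^{\otimes k}\rangle|$. Tensor powers span the symmetric subspace, so we can rescale $\Phi$ to make this overlap equal to one. For unit vectors $w\perp u$ in $\mathcal R$ and complex $z$, maximality means

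$$
\Big|1+kz\,\langle\Phi|w\,u^{\otimes(k-1)}\rangle+\tbinom k2z^2\langle\Phi|ww\,u^{\otimes(k-2)}\rangle+O(z^3)\Big|\le(1+|z|^2)^{k/2}.
$$

The phase of $z$ is arbitrary. Hence the first overlap vanishes, and the second has modulus at most $1/(k-1)$.

Contracting $\Phi$ with $k-1$ copies of $u$ therefore gives $u$. Contracting it with $k-2$ copies gives $|uu\rangle+|K\rangle$, where $K$ is symmetric and orthogonal to $u$ in both factors. The vector $K$ has at most $r-1$ Takagi coefficients, each at most $1/(k-1)$, so $\|K\|\le\sqrt{r-1}/(k-1)$. Projecting the eigenvalue equation onto $u^{\otimes k}$, we obtain

$$
E=s^2-2s\langle u|W|u\rangle+c(u)^2+\langle uu|A|K\rangle\ \ge\ \big(s-c(u)\big)^2-2\|K\|\,c(u).
\tag{10}
$$

Here we used the witness property and $\|A|uu\rangle\|\le2c(u)$. Because the error term is proportional to $c(u)$, no square root is lost. Eq. (10) has the form of Eq. (8), and Eq. (9) with $\bar a=a(\Psi)$ yields, for every state and any number of subsystems,

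$$
\boxed{\ b_k(\varrho)\le c(\varrho)\le b_k(\varrho)+\frac{2\sqrt{r-1}}{k-1}\ }
\tag{11}
$$

For instance, an $N$-qubit W state under local dephasing, as studied in [4], has rank at most $N$ at all times. Its concurrence $c_N$ is thus fixed within $\varepsilon$ by $O(\sqrt N/\varepsilon)$ copies.

In the bipartite case, $A|uu\rangle$ lies in two copies of the tensor product of the local supports of $u$, a space of dimension at most $d^2$. Viewed as a matrix, the projection of $K$ onto these two copies has rank at most $d^2$ and operator norm at most $1/(k-1)$. We may therefore replace $\|K\|$ by $d/(k-1)$ in Eq. (10), and find

$$
c(\varrho)-b_k(\varrho)\le\frac{2d}{k-1}.
\tag{12}
$$

### 3.2 Higher dimensional bipartite systems

Eq. (12) gives no information unless $k>d$. The loss stems from the many small Schmidt coefficients of $u$, which hardly affect its concurrence. To remove them, we use that the reduced state $\varrho_1$ of $u$ satisfies

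$$
c(u)^2\le2\big(1-2\,{\rm Tr}\,\varrho_1\sigma+{\rm Tr}\,\sigma^2\big)
\tag{13}
$$

for every hermitian $\sigma$. We split $k=2n$ copies into two groups of $n$. The witness acts on the first group, while the second supplies a matrix $\sigma$ of small rank.

#### 3.2.1 Truncated Young diagrams

Let $V_\mu$ be the irreducible representation of $U(d)$ with Young diagram $\mu$. Let $E_{ij}$ be its generators, corresponding to the matrix units $e_{ij}$ on $\mathcal H_1$. The *content* of the box in row $i$ and column $j$ is $j-i$. We write $F_{\alpha\beta}$ for the swap of the factors $\mathcal H_1$ of copies $\alpha$ and $\beta$, and use three standard facts [15,16].

- (a) $\mathcal H_1^{\otimes n}$ decomposes into blocks, each a multiple of one $V_\mu$. The operators $\sum_{\beta<\alpha}F_{\alpha\beta}$, $\alpha=1,\ldots,n$, commute. On block $\mu$, each list of their joint eigenvalues consists of the contents of the boxes of $\mu$.
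- (b) $\mathcal H_1\otimes V_\mu$ is a multiplicity-free sum over diagrams with one added box. The operator $J_\mu=\sum_{ij}e_{ij}\otimes E_{ji}$, which is the sum of the swaps with the extra factor, acts on each summand as the content of that box. Thus $J_\mu\le\mu_1$, and $J_\mu\ge-m$ if $\mu$ has at most $m$ rows.
- (c) $V_{\nu+\nu'}$ is a subrepresentation of $V_\nu\otimes V_{\nu'}$.

Fix $\Psi\in{\rm Sym}^{2n}\mathcal R$ and an integer $m\ge1$. We write $a=a(\Psi)$, so that $\langle F_{\alpha\beta}\rangle=1-a^2/2$.

Measure $\mu$ on the second group. Put $\ell=\mu_{m+1}$, with missing rows counted as zero, and split $\mu=\nu+\nu'$ with $\nu_i=\max\{\mu_i-\ell,0\}$. Then $\nu$ has at most $m$ rows, and $\nu'_1=\ell$. Embed $V_\mu$ according to (c), and discard all of the second group except $V_\nu$. Each outcome leaves a state on ${\rm Sym}^n\mathcal R\otimes V_\nu$. On this space we define, by compression,

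$$
X=\frac1{n^2}\sum_{\alpha=1}^nJ_\nu^{(\alpha)},\qquad
G=2\Big(1-2X+\sum_i\sigma_i^2\Big),\qquad \sigma_i=\frac{\nu_i}n ,
\tag{14}
$$

where $J_\nu^{(\alpha)}$ couples copy $\alpha$ to $V_\nu$. From now on, expectation values include the average over $\mu$, and $\hat W$ is averaged over the first group. That group was left untouched, so $\langle\hat W\rangle={\rm Tr}\,W\varrho_\Psi$.

#### 3.2.2 Expectation value of $G$

Let $\bar F_j$ be the average of the swaps of one copy with $j$ others, and put $x_j=\langle\Psi|(\bar F_j)_+|\Psi\rangle$, where $(\cdot)_+$ denotes the positive part. By symmetry, $x_j$ does not depend on the copies chosen. Clearly $x_n\ge1-a^2/2$.

We first compare $x_j$ with $x_n$ for $j<n$, using nested sets of copies. The difference $\bar F_j-\bar F_n$ is a combination of swaps whose coefficients sum to zero, and whose squared coefficients sum to $1/j-1/n$. Since $\|(1-F_{\alpha\beta})\Psi\|=a$,

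$$
\|(\bar F_j-\bar F_n)\Psi\|^2=\Big(\frac1j-\frac1n\Big)\,\frac12\,\|(F_{12}-F_{13})\Psi\|^2\le\frac{2a^2}j .
$$

Let $Q$ project onto the positive part of $\bar F_j$. The reduced state of $\Psi$ on the factors $\mathcal H_1$ commutes with all permutations, and hence with $Q$. Therefore $\langle Q\bar F_n\rangle\le\langle Q(\bar F_n)_+\rangle\le x_n$, and

$$
x_j=\langle Q\bar F_n\rangle+\langle Q(\bar F_j-\bar F_n)\rangle\le x_n+a\sqrt{2/j}.
\tag{15}
$$

Next, writing $\mu_i^2=\sum_{j\le\mu_i}[2(j-i)+2i-1]$, we have

$$
\sum_i\nu_i^2\le\sum_{i\le m}\mu_i^2\le2\sum_{(i,j)\in\mu}(j-i)_++2mn .
$$

By (a), the sum over boxes has expectation value $\sum_{j<n}jx_j$. With Eq. (15) and $\sum_{j<n}\sqrt j\le\frac23n^{3/2}$, this gives

$$
\Big\langle\sum_i\sigma_i^2\Big\rangle\le x_n+\frac{2a}{\sqrt n}+\frac{2m}n .
\tag{16}
$$

To estimate $\langle X\rangle$, let $Z$ be the compression of $J_\nu+\ell+m$ to $\mathcal H_1\otimes V_\mu$. On this space $J_\mu=J_\nu+J_{\nu'}$. By (b) we have $J_{\nu'}\le\ell$ and $J_\nu\ge-m$, so $Z\ge J_\mu$ and $Z\ge0$. As $Z$ commutes with $U(d)$, it is a scalar on each summand in (b). It follows that $Z\ge(J_\mu)_+$, and thus $n\langle X\rangle+\langle\ell\rangle+m\ge nx_n$.

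Furthermore, $m\ell\le n-\mu_1$, and $\langle\mu_1\rangle\ge\langle J_\mu\rangle=n(1-a^2/2)$. Hence

$$
\langle X\rangle\ge x_n-\frac{a^2}{2m}-\frac mn .
\tag{17}
$$

Inserting Eqs. (16) and (17) into Eq. (14), and using $1-x_n\le a^2/2$, we arrive at

$$
\langle G\rangle\le a^2+\frac{2a^2}m+\frac{4a}{\sqrt n}+\frac{8m}n .
\tag{18}
$$

#### 3.2.3 Lowest eigenvalue of $H_s$

Fix $\nu$, and let $\Phi$ be a ground state of $H_s$ on ${\rm Sym}^n\mathcal R\otimes V_\nu$. Maximise $|\langle\Phi|u^{\otimes n}\otimes h\rangle|$ over unit vectors $u\in\mathcal R$, and over $h$ in the $U(d)$ orbit of a normalised highest weight vector. These products span the space, so we can again rescale the overlap to one.

We choose the basis of $\mathcal H_1$ such that the maximiser $h$ has highest weight, which leaves $J_\nu$ unchanged. Then $E_{ii}h=\nu_ih$. For $i<j$ we have $E_{ij}h=0$ and $\|E_{ji}h\|^2=\nu_i-\nu_j$.

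Every invertible matrix is a unitary times an upper triangular one, so $e^{zE_{ji}}h$ is a multiple of a vector in the orbit. For $i<j$ and $w\perp u$ in $\mathcal R$, maximality thus implies, up to third order in $y$ and $z$,

$$
\big|\langle\Phi|(u+yw)^{\otimes n}\otimes e^{zE_{ji}}h\rangle\big|\le1+\tfrac12\big(n|y|^2\|w\|^2+|z|^2\|E_{ji}h\|^2\big).
$$

The overlap on the left is holomorphic in $y$ and $z$. Its linear terms must therefore vanish, and the modulus of its quadratic part $f(y,z)$ is bounded by the quadratic term on the right. The same bound holds for the mixed term $[f(y,z)-f(y,-z)]/2$. Optimising the ratio $|y/z|$ gives

$$
\big|\langle\Phi|w\,u^{\otimes(n-1)}\otimes E_{ji}h\rangle\big|\le\frac{\|w\|\,\|E_{ji}h\|}{\sqrt n}\le\|w\|\sqrt{\sigma_i}.
\tag{19}
$$

This extends to arbitrary $w$, since components along $u$ or outside $\mathcal R$ do not contribute.

Put $q_j=\langle u|e_{jj}|u\rangle=\|e_{ij}u\|^2$. We have

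$$
J_\nu(u\otimes h)=\sum_i\nu_i\,e_{ii}u\otimes h+\sum_{i<j}e_{ij}u\otimes E_{ji}h .
$$

The vanishing of the linear terms and Eq. (19) then yield

$$
\Big|\langle\Phi|X|u^{\otimes n}\otimes h\rangle-\sum_i\sigma_iq_i\Big|
\le\frac1n\sum_{i<j}\sqrt{\sigma_iq_j}\le\frac{\sqrt{md\,(1-q_1)}}n .
\tag{20}
$$

Now define $\gamma\ge0$ by

$$
\gamma^2=2\sum_jq_j\Big(1-2\sigma_j+\sum_i\sigma_i^2\Big).
$$

Eq. (13) with $\sigma={\rm diag}(\sigma_i)$ shows that $\langle u|W|u\rangle\le c(u)\le\gamma$. The bracket is non-negative for $j=1$. For $j>1$ it is at least $1-2\sigma_j+2\sigma_j^2\ge1/2$, because $\sigma_1\ge\sigma_j$. Thus $1-q_1\le\gamma^2$. Projecting the eigenvalue equation onto $u^{\otimes n}\otimes h$ and using Eq. (20), we obtain Eq. (8) with

$$
\delta=\frac{4\sqrt{md}}n .
\tag{21}
$$

This value is the same for all $\mu$, so Eq. (9) also applies to the average over outcomes.

#### 3.2.4 Choice of the truncation

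Let $\eta=(d/n^2)^{1/3}$. For $n>d^2$, Eq. (12) already gives $c-b_{2n}\le2d/n\le2\eta$.

For $n\le d^2$ we have $1/n\le\eta^2$. We may assume $a+\eta\le\sqrt2$, since otherwise $c(\varrho_\Psi)\le a+\eta$ holds trivially. With $m=1+\lfloor a/\eta\rfloor$, Eqs. (18) and (21) become

$$
\langle G\rangle\le a^2+14a\eta+8\eta^2\le(a+7\eta)^2,\qquad
\delta\le4\eta\sqrt{a+\eta}<5\eta .
$$

Eq. (9) gives $c(\varrho_\Psi)\le a+12\eta$. Consequently, for every bipartite state and every even $k$,

$$
\boxed{\ b_k(\varrho)\le c(\varrho)\le b_k(\varrho)+20\,\big(d/k^2\big)^{1/3}\ }
\tag{22}
$$

A semidefinite program of size $\exp[O(\sqrt d\,\varepsilon^{-3/2}\log r)]$ therefore determines concurrence within $\varepsilon$. For $d\times d$ systems at fixed accuracy, this is subexponential in $d$.

If $b_k(\varrho)=0$, all eigenvectors in the support of the optimal $\omega$ in Eq. (5) have $a=0$. For these, $\mu$ is a single row, and $m=1$ gives $\langle X\rangle=1$ and $\langle G\rangle=0$. Eqs. (9) and (21) then show, for even $k$, that

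$$
b_k(\varrho)=0\quad\Longrightarrow\quad c(\varrho)\le8\sqrt d/k .
\tag{23}
$$

### 3.3 Extensions with positive partial transpose

At fixed rank, $b_k^+$ converges faster still. Here, and only here, we rely on Theorem 1 of the recent preprint of Zeiss and Berta [17]. It concerns states on ${\rm Sym}^n\mathcal R\otimes{\rm Sym}^n\mathcal R$ with positive partial transposes across all bipartitions. Their marginal on one copy from each group is within $\zeta=C_r/n^4$, in trace norm, of a separable state, with $C_r$ depending only on $r$.

Let $\omega$ be a normalised member of a family in Eq. (6), with $k=2n$ and $\Gamma=1$. Put $a^2={\rm Tr}\,A_{12}\omega$. Its two-copy marginal is $\zeta$-close to an average of $(U\otimes V+V\otimes U)/2$ over pure state projectors $U$ and $V$. The marginal is supported on the symmetric subspace, so the average of $1-{\rm Tr}\,UV$ is at most $\zeta$.

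Since $\|(U-V)^{\otimes2}\|_1=4(1-{\rm Tr}\,UV)$, the marginal is $3\zeta$-close to the average of $(U\otimes U+V\otimes V)/2$. This provides a state $\varrho'$ with $c(\varrho')\le\sqrt{a^2+12\zeta}$, within $3\zeta$ of the one-copy marginal $\varrho_\omega$.

We pass from $\varrho'$ to $\varrho_\omega$ by the standard continuity argument. Write an optimal decomposition of $\varrho'$ as $\phi_i'=\sqrt{\varrho'}\,v_i$, with $\sum_i|v_i\rangle\langle v_i|=1$, and put $\phi_i=\sqrt{\varrho_\omega}\,v_i$. By the Powers–Størmer inequality [18],

$$
\sum_i\|\phi_i-\phi_i'\|^2=\|\sqrt{\varrho_\omega}-\sqrt{\varrho'}\|_2^2\le3\zeta .
$$

Together with $|c(\phi)-c(\phi')|\le2\|\phi-\phi'\|(\|\phi\|+\|\phi'\|)$, this gives $c(\varrho_\omega)\le c(\varrho')+4\sqrt{3\zeta}\le a+6\sqrt{3\zeta}$. By convexity, for even $k$,

$$
c(\varrho)-b_k^+(\varrho;1)\le\frac{24\sqrt{3C_r}}{k^2}.
\tag{24}
$$

## 4 Some exemplary states

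### 4.1 States missed by the optimised algebraic bound

Consider a bipartite state with largest and smallest eigenvalues $p_{\max}$ and $p_{\min}$. Write the vector in Eq. (2) as $\chi=\sum_iz_i|v_iv_i\rangle$, with decreasing $z_i$. For the eigendecomposition of $\varrho$, $\mathcal T$ is the matrix of $\langle\chi|$ multiplied on both sides by ${\rm diag}(\sqrt{p_i})$. Hence

$$
p_{\min}z_i\le\mathcal S_i\le p_{\max}z_i,\qquad z_1\le c(v_1)\le\sqrt2 .
\tag{25}
$$

Since $F\chi=-\chi$, we have $z_1=-\sum_iz_i\,{\rm Tr}\,X_i^2$, with $X_i={\rm Tr}_{\mathcal H_2}|v_i\rangle\langle v_1|$. The matrix $X_1$ is a state, so ${\rm Tr}\,X_1^2\ge1/d$.

For $i>1$, the eigenvalues of $X_i$ sum to zero, and their moduli sum to at most $\|X_i\|_1\le1$. No modulus can then exceed $1/2$, so $|{\rm Tr}\,X_i^2|\le1/2$. Thus $\sum_{i>1}z_i\ge2(1+1/d)z_1$, and Eq. (25) implies

$$
p_{\max}\le2(1+1/d)\,p_{\min}\quad\Longrightarrow\quad c_{\rm MKB}(\varrho)=0 .
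\tag{26}
$$

Let $\Pi_\pm$ project onto the symmetric and antisymmetric subspaces of $\mathbb C^d\otimes\mathbb C^d$. The Werner state [19] $\varrho\propto\Pi_++2(1+1/d)\Pi_-$ satisfies the condition in Eq. (26), while

$$
{\rm Tr}\,\varrho\,(\Pi_+-\Pi_-)=-\frac{d-2}{3d-2}.
$$

For every $d\ge3$ it is therefore entangled, with non-positive partial transpose, and yet no choice of $\chi$ detects it. Failures of this kind were known for the quasi-pure approximation [20]. Eq. (26) shows that they persist after full optimisation.

In contrast, $b_2^+$ detects every state with non-positive partial transpose. Indeed, $a\ge a^2/2$ for $a\in[0,2]$, so $2b_2^+$ is at least the minimum of ${\rm Tr}\,A\omega$ over symmetric two-copy extensions with positive partial transpose. That minimum is positive for such states, by Observation 2 of [10].

The quantitative gap can also be large. For the antisymmetric state $\varrho\propto\Pi_-$, Eq. (25) gives $c_{\rm MKB}\le2\sqrt2/[d(d-1)]$. Consider the two particles of the first copy, together with the first particle of the second. Any $\Psi\in{\rm Sym}^2\mathcal R$ is antisymmetric in the first two of these, so the sum of their three transpositions has non-positive expectation value. This reads $-1+2\langle F\rangle\le0$, or $a(\Psi)\ge1$. Since $\varrho$ is a mixture of singlets, two copies already give the exact value $b_2=c=1$, in agreement with [21].

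### 4.2 Locally orthogonal mixtures

Let $\varrho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$, with $p_i>0$, where the $\psi_i$ have mutually orthogonal supports in $\mathcal H_2$. Denote their concurrences by $c_i$, and their reduced states on $\mathcal H_1$ by $\tau_i$. The compression of $2(1-F)$ is diagonal in the basis $|\psi_i\psi_j\rangle$, with entries

$$
2(1-{\rm Tr}\,\tau_i\tau_j)\ge(c_i^2+c_j^2)/2 .
$$

Hence $a(\Psi)\ge\sum_ic_i\langle\psi_i|\varrho_\Psi|\psi_i\rangle$, and $b_2(\varrho)=c(\varrho)=\sum_ip_ic_i$.

Level $k$ of the hierarchy of [11] cannot exceed the supremum of $\sum_ip_iP(\psi_i)$ over symmetric polynomials $P\le c$ of degree at most $k$ in the Schmidt coefficients. For $d=2$, such a $P$ is an even polynomial in $c$ of degree at most $k$. It cannot agree with $c$ at $k+1$ distinct values $c_i$. Nor can it do so in a limit, since its vectors of values lie in a closed linear subspace. Thus, for every level of that hierarchy, there is a state on which it is strictly weaker than $b_2$. We do not claim that the two hierarchies are ordered on all states.

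### 4.3 States which saturate the error bounds

We adapt the rectangular Young diagrams which were used to test de Finetti theorems in [12,22]. Let $m\ge2$, and let $M$ be a multiple of $m$. Let $\Omega\in{\rm Sym}^M(\mathbb C^m\otimes\mathbb C^m)$ be the unit vector associated with the polynomial $\det^{M/m}$.

This vector is invariant under $SU(m)\times SU(m)$. Its one-particle marginal is therefore maximally mixed, and its first factors carry the diagram with $m$ rows of length $M/m$. Summing the contents, one finds for the swap $F'$ of two of these factors

$$
\langle F'\rangle=\frac1m-\Delta,\qquad\Delta=\frac{m^2-1}{m(M-1)} .
\tag{27}
$$

For a bipartite example, take $d=m^2$, $k\ge m$, and the smallest admissible $M\ge2k$. Let $\varrho$ be the $d\times d$ state of two particles of $\Omega$. Grouping $2k$ particles into pairs gives an extension annihilated by $A_{12}$, so $b_k(\varrho)=0$.

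Every unit vector $\psi$ in the range of $\varrho$ is symmetric. By Takagi's factorisation, its fidelity with some $v\otimes v$ is its largest Schmidt coefficient $\lambda_1\ge1-c(\psi)^2/2$. Since $\langle vv|F'|vv\rangle\ge1/m$, we get

$$
\langle\psi|F'|\psi\rangle\ge\frac1m-2\sqrt{1-\lambda_1}\ge\frac1m-\sqrt2\,c(\psi),
$$

and hence $c(\varrho)\ge\Delta/\sqrt2$. Together with Eq. (23), this shows for square $d\ge4$ and even $k\ge\sqrt d$ that

$$
\frac{\sqrt d}{6k}\ \le\ \sup\{c(\varrho):\ b_k(\varrho)=0\}\ \le\ \frac{8\sqrt d}k .
\tag{28}
$$

To test Eq. (11), take the four-partite concurrence with $A=4P_+^{(1)}\otimes P_+^{(2)}\otimes P_-^{(3)}\otimes P_-^{(4)}$. Let $\varrho$ be maximally mixed on the first two subsystems, each of dimension $m$, and a singlet on the last two. Then $r=m^2$, and every unit vector in the range has $c^2\ge(1+1/m)/2$.

For $M=k$, the product of $\Omega$ with $k$ singlets is an extension of $\varrho$ with $a^2=(1+1/m-\Delta)/2$. Whenever $m$ divides $k$, therefore,

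$$
c(\varrho)-b_k(\varrho)\ge\frac\Delta4\ge\frac{3\sqrt r}{16(k-1)} .
\tag{29}
$$

For the family of concurrences of [4], Eq. (11) can thus be improved by at most a constant factor.

## 5 Conclusion

We have confined the concurrence of an arbitrary finite dimensional state to an interval whose lower end is a semidefinite program, and whose width is known beforehand. This addresses the two questions from [4] with which we began. The optimised algebraic bound does miss entangled states. It can, however, be extended to a sequence of bounds which detects every state of non-zero concurrence and comes with analytical error estimates.

Some questions remain. For bipartite states, the number of copies which $b_k$ requires for accuracy $\varepsilon$ lies between $\sqrt d/\varepsilon$ and $\min\{d/\varepsilon,\sqrt d/\varepsilon^{3/2}\}$, up to constants. This settles the dependence on $d$ and on $\varepsilon$ separately, but is $\sqrt d/\varepsilon$ the joint behaviour? Do partial transposes also improve the dependence on $d$? Finally, our estimates concern the worst case, and the programs grow quickly with $k$. How well do the lowest levels perform on the decohering states met in experiments?
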